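\documentclass{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\av}{\operatorname{av}}
\newcommand{\Frac}{\operatorname{Frac}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Compact fiberings of Grassmann and flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for $2\le k\le n-2$ the Grassmann manifold of $k$-planes in $\C^n$ or $\mathbb H^n$ is not, even up to homotopy, the total space of a nontrivial fibration of finite complexes with connected fiber. We determine which of these manifolds are prime, and show that none of them carries a nontrivial Riemannian foliation. For all complex and quaternionic flag manifolds, such fibrations are described at the level of rational cohomology. These results follow from a classification of the subalgebras over which the coinvariant algebra of the symmetric group is a free module.
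\end{abstract}

\maketitle

\section{Introduction}

A \emph{compact fibering} of a connected finite CW complex $X$ is a Hurewicz fibration $F\to E\to Y$ over a connected base, such that $E\simeq X$ and both $F$ and $Y$ have the homotopy type of finite complexes. It is \emph{trivial} if $F$ or $Y$ is contractible. The complex $X$ is \emph{prime} if all of its compact fiberings are trivial, and \emph{connectedwise prime} if this holds for those with connected fiber. Deciding whether a given manifold fibers is hard, since neither the base nor the fiber is known in advance. For spheres, Browder \cite{Browder} showed that a connected fiber of a nontrivial fibering must be a homotopy sphere of dimension $1$, $3$ or $7$.

Casson and Gottlieb \cite{CassonGottlieb} proved that the projective spaces of even projective dimension are prime, and Halperin \cite{Halperin} studied fiberings of homogeneous spaces by rational homotopy theory. Schultz \cite{Schultz} took up the problem of finding the compact fiberings of homogeneous spaces with nonzero Euler characteristic. Its basic test case is the Grassmann manifold $G_{n,k}(\mathbb F)$ of $k$-dimensional subspaces of $\mathbb F^n$. The earlier results known to us concern small $k$: projective spaces and Grassmannians of $2$-planes are treated in \cite{Schultz}, and Ferdinands \cite{Ferdinands} proved that certain complex Grassmannians of $3$-planes and $4$-planes are prime.

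In this paper we settle the problem for all complex and quaternionic Grassmannians with $2\le k\le n-2$. Every one of them is connectedwise prime. Moreover, $G_{n,k}(\C)$ is prime if and only if $n\ne2k$ and $k(n-k)$ is even, while $G_{n,k}(\mathbb H)$ is prime if and only if $n\ne2k$ (Theorem \ref{prime}). None of these manifolds has a nontrivial Riemannian foliation, for any metric (Corollary \ref{foliation}). We also show that a compact fibering of a complex or quaternionic flag manifold with connected fiber looks in rational cohomology like a homogeneous one, apart from one family modelled on the twistor fibration $\C P^{2m+1}\to\mathbb HP^m$ (Theorem \ref{flags}). Real Grassmannians are not treated.

All of this is deduced from a theorem on the coinvariant algebra $H_n$ of the symmetric group. Its decisive step is a nonvanishing statement (Proposition \ref{key}). Its proof resembles the method that Colovi\'c, Prvulovi\'c and Radovanovi\'c \cite{CPR} used for the zero-divisor cup-length of oriented Grassmannians. One passes to an extremal $n$ along the maps between the algebras, multiplies by a monomial that kills all summands but one, and recognizes the survivor in the additive basis given by a Gr\"obner basis (cf.\ \cite[Lemma 3.1 and Subsection 3.7]{CPR}). The product rule for zero-divisors (cf.\ \cite[Subsection 2.3]{CPR}) also appears, in Lemma \ref{relations}.

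To apply Proposition \ref{key} to an unknown subalgebra, we deform $H_n$ to an algebra of functions on the orderings of the $n$-th roots of unity. This deformation is classical. For Grassmannians it is quantum cohomology \cite{SiebertTian}, which Lin \cite{Lin} recently used in classifying their cohomology endomorphisms. The role of complex conjugation in quantum cohomology was studied by Postnikov \cite{Postnikov}, and Coxeter elements were used by Shiga and Tezuka \cite{ShigaTezuka} for fibrations whose \emph{fiber} is homogeneous. What we add is the observation that averaging over the fibers of a fibering preserves the span of the squarefree monomials.

Section \ref{prel} contains the Gr\"obner basis calculations, the deformations of $H_n$, and the topological background. In Section \ref{main} we find the subalgebras over which $H_n$ is free (Theorem \ref{free}). In Section \ref{comp} we compare arbitrary compact fiberings with homogeneous ones and obtain the results stated above.

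Cohomology has complex coefficients unless others are indicated. We write $[n]=\{1,\ldots,n\}$. For a graded algebra $R$, the part of degree $j$ is $R^j$, and $R_+$ is the ideal spanned by the elements of positive degree.

\section{Preliminaries}
\label{prel}

\subsection{Background on the cohomology of flag manifolds}

Let $S=\C[x_1,\ldots,x_n]$ with $\deg x_i=1$, let $e_1,\ldots,e_n$ be the elementary symmetric polynomials, and put
\[I_n=(e_1,\ldots,e_n),\qquad H=H_n=S/I_n.\]
A \emph{Young subgroup} of the symmetric group $\Sigma_n$ is a subgroup generated by transpositions. By the Chevalley--Shephard--Todd theorem \cite[Ch.\ V, \S5]{Bourbaki}, for a subgroup $W\le\Sigma_n$ the ring $S$ is a free $S^W$-module if and only if $W$ is a Young subgroup. In that case $H$ is a free $H^W$-module.

Let $\mathbb F\in\{\C,\mathbb H\}$ and $n=n_1+\cdots+n_m$, with all $n_i\ge1$. The flag manifold $\mathbb FG(n_1,\ldots,n_m)$ consists of the orthogonal decompositions $\mathbb F^n=V_1\oplus\cdots\oplus V_m$ with $\dim V_i=n_i$. It is simply connected, and by Borel's description
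\begin{equation}\label{Borel}
H^*\big(\mathbb FG(n_1,\ldots,n_m)\big)\cong H^{W_0},\qquad W_0=\Sigma_{n_1}\times\cdots\times\Sigma_{n_m},
\end{equation}
where degree $j$ on the right corresponds to degree $j\dim_{\mathbb R}\mathbb F$ on the left. Young subgroups $W\supseteq W_0$ correspond to the \emph{homogeneous fiberings}, which add up some of the summands $V_i$. The image of such a fibering in cohomology is $H^W$.

For $K\subseteq[n]$ let $x_K=\prod_{i\in K}x_i$, and let $U^j\subseteq H^j$ be the span of the $x_K$ with $|K|=j$. Since $\prod_{i\ne t}(1+x_i)=(1+x_t)^{-1}$ in $H$, we have
\begin{equation}\label{powers}
\sum_{|K|=j,\ t\notin K}x_K=(-x_t)^j.
\end{equation}
In particular, $x_{[n]\setminus\{t\}}=(-x_t)^{n-1}$ and $x_t^n=0$.

\subsection{Gr\"obner basis for the ideal $I_n$}

The complete symmetric polynomials $h_i(x_i,\ldots,x_n)$, $1\le i\le n$, form a Gr\"obner basis for $I_n$ in the lexicographic order, with leading monomials $x_i^i$ \cite[Theorem 1.2.7]{Sturmfels}. Hence
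\[\mathcal B_n=\{x_1^{\alpha_1}\cdots x_n^{\alpha_n}\mid 0\le\alpha_i<i\}\]
is an additive basis of $H_n$. We first consider squarefree polynomials in the extremal degree $n-1$.

\begin{lemma}\label{extremal}
Let $n\ge2$, and let $\ell=\sum_im_ix_i$ and $v=\sum_tv_tx_{[n]\setminus\{t\}}$ be elements of $H_n$.
\begin{itemize}
\item[(a)] If $v=0$, then all $v_t$ are equal.
\item[(b)] If $\ell v=0$ and $v_t\ne v_{t'}$, then all $m_i$ with $i\notin\{t,t'\}$ are equal.
\item[(c)] If $n=3$, $\ell v=0$ and $m_1=m_2\ne m_3$, then $v_1=v_2$.
\end{itemize}
\end{lemma}

\begin{proof}
Subtracting $v_{n-1}e_{n-1}$ and using (\ref{powers}), we get $v=\pm\sum_t(v_t-v_{n-1})x_t^{n-1}$. Multiplication by $x_1\cdots x_{n-2}$ kills the summands with $t\le n-2$. In a product with $x_n^{n-1}$ the other factor may be computed in $H_n/(x_n)=H_{n-1}$, where $x_1\cdots x_{n-2}=\pm x_{n-1}^{n-2}$ and $x_{n-1}^{n-1}=0$. Therefore
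\[x_1\cdots x_{n-2}\,v=\pm(v_n-v_{n-1})\,x_{n-1}^{n-2}x_n^{n-1}.\]
Since $\ell=\sum_i(m_i-m_1)x_i$, we also have
\[x_1\cdots x_{n-2}\,\ell v=\pm(v_n-v_{n-1})\sum_{i=2}^{n-2}(m_i-m_1)\,x_ix_{n-1}^{n-2}x_n^{n-1}.\]
The monomials on the right-hand sides are distinct members of $\mathcal B_n$. By symmetry, (a) and (b) follow. In (c) we have $\ell=(m_3-m_1)x_3$, so $\ell v=(m_3-m_1)(v_1-v_2)x_2x_3^2$, and $x_2x_3^2\in\mathcal B_3$.
\end{proof}

Let $\ell=\sum_im_ix_i$ be nonzero in $H$, so that the $m_i$ are not all equal. The level sets of $i\mapsto m_i$ will be called the \emph{classes} of $\ell$. A subset of $[n]$ is \emph{mixed} if it is not contained in one class.

\begin{proposition}\label{key}
Let $1\le j\le n-1$ and $u=\sum_{|K|=j}u_Kx_K\in U^j$.
\begin{itemize}
\item[(a)] We have $u=0$ if and only if all $u_K$ are equal.
\item[(b)] Let $0\ne\ell\in H^1$ and $\ell u\in U^{j+1}$. Suppose that $j\ge3$, or that $j=2$ and $\ell$ has exactly two classes. Then $u_K$ has the same value for all mixed sets $K$.
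\end{itemize}
\end{proposition}

\begin{proof}
Call two $j$-sets $K$ and $K'$ adjacent if $R=K\cup K'$ has $j+1$ elements. Setting $x_i=0$ for $i\notin R$ defines an algebra morphism $H_n\to H_{j+1}$. It annihilates $U^{j+1}$ and maps $u$ to $\sum_{t\in R}u_{R\setminus\{t\}}x_{R\setminus\{t\}}$, so Lemma \ref{extremal} applies to the image.

If $u=0$, then Lemma \ref{extremal}(a) gives $u_K=u_{K'}$ for all adjacent sets, and so all coefficients are equal. The converse is the relation $e_j=0$.

For (b), let $\Gamma$ be the graph on $[n]$ whose edges are the mixed pairs. It is a complete multipartite graph with at least two parts, so it is connected. Let $j\ge3$. By Lemma \ref{extremal}(b), adjacent sets containing a common edge of $\Gamma$ have the same coefficient. Hence $u_K$ is constant on the sets containing a given edge. Two edges with a common vertex lie in a common $j$-set, so this constant does not depend on the edge. If $j=2$ and there are two classes, then the mixed sets are the edges of $\Gamma$, and edges with a common vertex have the same coefficient by Lemma \ref{extremal}(c).
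\end{proof}

\subsection{Two deformations of $H_n$}

From now on $n\ge3$. Put $a=(-1)^ne_{n-1}$, $b=(-1)^{n-1}e_n$, and
\[A=S/(e_1,\ldots,e_{n-2}),\qquad A'=A/(a).\]
Then $H=A'/(b)$, the algebra $A$ is free of rank $n!$ over $\C[a,b]$, and
\begin{equation}\label{trinomial}
\prod_{i=1}^n(T-x_i)=T^n-aT-b\quad\mbox{in }A[T].
\end{equation}

\begin{lemma}\label{domain}
The algebra $A$ is a domain, and $\Frac A$ is a Galois extension of $\C(a,b)$ with group $\Sigma_n$.
\end{lemma}

\begin{proof}
The polynomial $T^n-aT$ has $n-1$ simple critical points with distinct critical values. By a theorem of Hilbert \cite[\S4.4]{Serre}, this implies that $T^n-aT-b$ has Galois group $\Sigma_n$ over $\C(a,b)$. The algebra $A\otimes_{\C[a,b]}\C(a,b)$ has dimension $n!$ and maps onto the splitting field, so it is that field. It contains $A$, because $A$ is free over $\C[a,b]$.
\end{proof}

Let $\Omega\subset\C^n$ be the set of the $n!$ orderings of the $n$-th roots of unity. On $\Omega$ we have $a=0$ and $b=1$. By counting dimensions, $A'/(b-1)$ is the algebra $\C^\Omega$ of all functions on $\Omega$. Since $b$ is not a zero divisor in $A'$, no nonzero homogeneous element of $A'$ is a multiple of $b-1$. So we may regard
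\[H^j=(A')^j\subseteq\C^\Omega\quad\mbox{for }0\le j\le n-1.\]
For $j\le n-2$ we also have $H^j=A^j$.

Let $\av(u)$ be the average of $u\in\C^\Omega$, and $\overline u$ its pointwise complex conjugate. We give $\C^\Omega$ the Hermitian inner product $\av(u\overline v)$. On $\Omega$ one has
\begin{equation}\label{conj}
\overline{x_K}=(-1)^{n-1}x_{[n]\setminus K},\quad\mbox{and so}\quad\overline{U^j}=U^{n-j}\quad(0<j<n).
\end{equation}

Consider the derivation $L=\sum_ix_i^2\,\partial/\partial x_i$ of $S$. Since $Le_j=e_1e_j-(j+1)e_{j+1}$, it induces derivations $H\to H$ and $A\to A'$. The latter satisfies
\begin{equation}\label{L}
Lx_K=x_K\sum_{i\in K}x_i=-\sum_{i\notin K}x_{K\cup\{i\}},\qquad La=nb,\qquad Lb=0.
\end{equation}
In particular, $LU^j\subseteq U^{j+1}$.

Let $M\subset S$ be the ideal generated by all $x_ix_t(x_i-x_t)$. It is spanned by the differences of monomials having the same degree and the same support. The derivation $L$ multiplies the generator $x_ix_t(x_i-x_t)$ by $2(x_i+x_t)$, so $LM\subseteq M$. For $0<j<n$ let $N^j$ be the image of $M^j$ in $H^j$.

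\begin{lemma}\label{orthogonal}
The functional $\av$ vanishes on $M^n$. For $0<j<n$ there is an orthogonal decomposition $H^j=U^j\oplus N^j$, and
\[U^j=H^j\cap\overline{H^{n-j}}.\]
\end{lemma}

\begin{proof}
We show by induction on $r$ that all monomials of degree $n$ involving exactly $r$ variables have the same average $\epsilon_r$. Clearly $\epsilon_1=1$. Write a monomial in $r+1$ variables as $x^\alpha x_t^i$, where $x_t$ does not occur in $x^\alpha$ and $0<i<n$. Since $\sum_sx_s^i$ vanishes on $\Omega$, symmetry gives
\[0=\av\Big(x^\alpha\sum_sx_s^i\Big)=r\epsilon_r+(n-r)\av(x^\alpha x_t^i).\]
This completes the induction, and proves the first claim.

Let $x^\alpha$ have degree $j$ and support $K$. The polynomial $L^{j-|K|}x_K$ is a nonempty sum of monomials with support $K$, so modulo $M$ it is a positive multiple of $x^\alpha$. By (\ref{L}) its class lies in $U^j$. Hence $H^j=U^j+N^j$. By the first claim, $N^j$ is orthogonal to $\overline{H^{n-j}}$, and this space contains $U^j$ by (\ref{conj}). Both remaining claims follow.
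\end{proof}

\subsection{Background on compact fiberings}

The reduction of our problem to algebra is standard (cf.\ \cite{Halperin,Schultz}), and rests on the following facts. For a fibration $F\to E\to Y$, the image of $\pi_{i+1}(Y)\to\pi_i(F)$ lies in the Gottlieb group $G_i(F)$ \cite{Gottlieb69}. If $F$ is a connected finite complex with $\chi(F)\ne0$, then $G_1(F)$ is trivial \cite{Gottlieb65}. If $F$ is a simply connected finite complex, then $G_*(F)\otimes\Q$ is finite-dimensional \cite[\S28]{FHT}. Finally, a simply connected space is \emph{rationally elliptic} if its total rational homotopy and cohomology are finite-dimensional. If such a space has nonzero Euler characteristic, then its rational cohomology is concentrated in even degrees \cite[\S32]{FHT}.

\begin{lemma}\label{collapse}
Let $F\to E\stackrel p\to Y$ be a fibration of connected spaces of CW type. Suppose that $E\simeq\mathbb FG(n_1,\ldots,n_m)$, that $F$ has the homotopy type of a finite complex, and that $\dim H^*(Y)<\infty$. Then $F$ and $Y$ are simply connected, $p^*$ is injective, and $H^*(E)\cong H^*(Y)\otimes H^*(F)$ as graded $H^*(Y)$-modules.
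\end{lemma}

\begin{proof}
The base is simply connected, because $E$ is simply connected and $F$ is connected. So $\chi(F)\chi(Y)=\chi(E)>0$. The map $\pi_2(Y)\to\pi_1(F)$ is onto, hence $\pi_1(F)=G_1(F)$ is trivial. The homogeneous space $E$ is rationally elliptic and $G_*(F)\otimes\Q$ is finite-dimensional, so the homotopy sequence shows that $F$ and $Y$ are rationally elliptic. Their cohomology therefore lies in even degrees. The Serre spectral sequence collapses, and the Leray--Hirsch theorem applies.
\end{proof}

\section{The subalgebras over which $H_n$ is free}
\label{main}

A graded subalgebra of $H$ is \emph{real} if it is spanned by classes of polynomials with real coefficients. The main algebraic result is the following.

\begin{theorem}\label{free}
Let $n\ge3$, and let $B$ be a real graded subalgebra of $H=H_n$. Then $H$ is a free $B$-module if and only if one of the following holds:
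\begin{itemize}
\item[(a)] $B=H^W$ for a Young subgroup $W\le\Sigma_n$;
\item[(b)] $B$ is generated by $x_s^d$, where $s\in[n]$, $d\mid n$ and $1<d<n$.
\end{itemize}
\end{theorem}

\begin{remark}
Reality cannot be omitted. For $n=4$ there are further subalgebras over which $H$ is free, generated by the non-real solutions of the equations in Subsection \ref{small}.
\end{remark}

We already know that $H$ is free over the algebras in (a). One of them is $\C[x_s]/(x_s^n)$, which is free over the algebra in (b). This proves one implication.

For the rest of the section we assume that $H$ is free over $B$, of rank $q$, and that $B\ne\C=H^{\Sigma_n}$. We first lift $B$ to $A$. This produces a linear form $\ell$, according to which the proof splits into cases.

By Avramov's theorem \cite{Avramov}, if the target of a flat local homomorphism of Noetherian local rings is a complete intersection, then so are the source and the closed fiber. Thus $B$ and $H/B_+H$ are complete intersections. Write
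\[B=P/(g_1,\ldots,g_r),\qquad P=\C[y_1,\ldots,y_r],\]
where the $y_i$ are minimal homogeneous generators, and $g_1,\ldots,g_r\in(P_+)^2$ is a homogeneous regular sequence, ordered by degree. Choose a graded algebra morphism $\psi:P\to S$ lifting the inclusion $B\subseteq H$.

\begin{lemma}\label{relations}
The elements $\psi(g_1),\ldots,\psi(g_r)$ are linearly independent in $I_n/S_+I_n$. Their degrees are distinct, and $\deg g_r=n$.
\end{lemma}

\begin{proof}
Let $Q=P\otimes S$, and let $J$ and $J'$ be the kernels of the natural surjections $Q\to H$ and $B\otimes S\to H$. Since $H$ is free over $B$, we have $J'/B_+J'=\ker(S\to H/B_+H)$. This ideal is generated by $n$ homogeneous elements, and by Nakayama's lemma so is $J'$. Hence $J$ is generated by the $g_i\otimes1$ and $n$ further elements. As $J$ has height $n+r$, these generators are linearly independent in $J/Q_+J$.

For $y\in P$, consider the zero-divisor $z(y)=y\otimes1-1\otimes\psi(y)\in J$. The rule
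\[z(yy')=(y\otimes1)\,z(y')+(1\otimes\psi(y'))\,z(y)\]
shows that $z(g_i)\in Q_+J$. So the $1\otimes\psi(g_i)$ are independent in $J/Q_+J$, and therefore the $\psi(g_i)$ are independent in $I_n/S_+I_n$. This space has the basis $e_1,\ldots,e_n$, so the degrees are distinct and at most $n$.

If $\deg g_r<n$, then all $\psi(g_i)$ vanish on $\Omega$. A power of $y_1$ lies in $(g_1,\ldots,g_r)$, so $\psi(y_1)$ vanishes on $\Omega$ too. It is then zero in $A'$, and hence in $H$, which is a contradiction.
\end{proof}

After rescaling $g_r$, the image of $\psi(g_r)$ in $A$ has the form
\[w=b+a\ell,\qquad\ell\in A^1=H^1.\]
If $r\ge2$ and $\deg g_{r-1}=n-1$, we rescale $g_{r-1}$ so that its image in $A$ is $a$, and put $\widehat B=P/(g_1,\ldots,g_{r-2})$. Otherwise we put $B'=P/(g_1,\ldots,g_{r-1})$, and let $\widehat B=B'[a]$ be the polynomial ring over $B'$ in a variable of degree $n-1$. In both cases $\psi$ induces a morphism $\widehat B\to A$.

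\begin{lemma}\label{lift}
This morphism is injective, and $A$ is free of rank $q$ over $\widehat B$. We have $a,w\in\widehat B$, $\widehat B/(a,w)=B$ and $w\in(\widehat B_+)^2$. Moreover, either $a\in(\widehat B_+)^2$, or $\widehat B=B'[a]$ with $B'$ finite over $\C[w]$.
\end{lemma}

\begin{proof}
By construction, $\widehat B$ contains a regular sequence with quotient $B$ that maps to the regular sequence $a,w$ of $A$, whose quotient is $H$. Lift a homogeneous $B$-basis of $H$ to $A$. By Nakayama's lemma it generates $A$ over $\widehat B$. The Hilbert series of $A$ and $\widehat B$ are those of $H$ and $B$ divided by $(1-T^{n-1})(1-T^n)$, so the lifted elements form a basis. The other claims follow from the construction.
\end{proof}

Put $\mathcal C=\widehat B/(a,w-1)$. Then $\C^\Omega=A/(a,w-1)$ is free of rank $q$ over $\mathcal C$. So $\mathcal C$ is the algebra of functions constant on the blocks of a partition of $\Omega$, and each block has $q$ elements. Let $\Pi:\C^\Omega\to\mathcal C$ be averaging over the blocks. This is the orthogonal projection onto $\mathcal C$. It is $\mathcal C$-linear and commutes with conjugation. Also, $q\Pi$ is induced by the trace $A\to\widehat B$, which preserves degrees. Therefore
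\begin{equation}\label{projection}
\Pi(H^j)=B^j=H^j\cap\mathcal C\quad\mbox{for }0\le j\le n-1.
\end{equation}

Define a derivation $\delta:A\to A'$ by $\delta u=Lu-j\ell u$ for $u\in A^j$. We regard its values as functions on $\Omega$.

\begin{lemma}\label{delta}
If $u\in\widehat B$, then $\delta u\in\mathcal C$.
\end{lemma}

\begin{proof}
Two points $\omega,\omega'$ of one block define the same maximal ideal $\mathfrak m$ of $\widehat B$. Since $\mathcal C$ is a product of fields, $\mathfrak m=(a,w-1)+\mathfrak m^2$. The maps $u\mapsto(\delta u)(\omega)$ and $u\mapsto(\delta u)(\omega')$ are point derivations of $\widehat B$ at $\mathfrak m$, so they are determined by their values on $a$ and $w$. By (\ref{L}), $\delta a=n$ and $\delta w=0$ on all of $\Omega$. Thus the two maps coincide.
\end{proof}

For $0<j<n$ put $V^j=B^j\cap U^j$. The next lemma shows that $B$ contains a nonzero squarefree polynomial.

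\begin{lemma}\label{squarefree}
For $0<j<n$ we have $B^j=V^j\oplus(B^j\cap N^j)$, $\Pi(U^j)=V^j$ and $\overline{V^j}=V^{n-j}$. At least one of the spaces $V^j$ is nonzero.
\end{lemma}

\begin{proof}
The projection $\Pi$ preserves $H^j$ and $\overline{H^{n-j}}$, so by Lemma \ref{orthogonal} it preserves $U^j$. Being self-adjoint, it also preserves $N^j$. Together with (\ref{conj}) and (\ref{projection}), this gives the three equalities.

If all $V^j$ were zero, we would have $B^j\subseteq N^j$ for $0<j<n$. Since $w\in(\widehat B_+)^2$, Lemma \ref{orthogonal} would give $\av(w)=0$. But $w=1$ on $\Omega$.
\end{proof}

\begin{lemma}\label{constraint}
Suppose that $\ell\notin B$. Then $B^1=0$. Moreover, if $1\le j\le n-2$ and $u\in V^j$, then $\delta u\in V^{j+1}$ and $\ell u\in U^{j+1}$.
\end{lemma}

\begin{proof}
Let $y\in B^1=V^1$ be real. Then $\overline y\in V^{n-1}$ has a lift $v\in\widehat B^{n-1}$, which is a squarefree polynomial plus a multiple of $a$. By (\ref{L}), $Lv$ is constant on $\Omega$, so Lemma \ref{delta} gives $\ell\overline y\in\mathcal C$. Applying $\Pi$, we get $(\ell-\Pi\ell)\overline y=0$ on $\Omega$, and hence $(\ell-\Pi\ell)y=0$ in $H^2$.

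So in $S/(e_1)$ this product is a scalar multiple of $e_2$. On the real hyperplane $e_1=0$ the form $e_2$ is definite, while $y$ has a nontrivial zero. The multiple is therefore zero. Since $\ell\ne\Pi\ell$, we obtain $y=0$. Thus $B^1=0$, and in particular $\Pi\ell=0$.

Now let $u\in V^j$. Then $\Pi(\ell u)=u\,\Pi\ell=0$, so by Lemmas \ref{delta} and \ref{squarefree},
\[\delta u=\Pi(\delta u)=\Pi(Lu)\in V^{j+1}.\]
It follows that $j\ell u=Lu-\delta u\in U^{j+1}$.
\end{proof}

\subsection{The case $\ell\in B$}

Here the subalgebra is identified by Galois theory.

\begin{proposition}
If $\ell\in B$, then $B=H^W$ for a Young subgroup $W$.
\end{proposition}

\begin{proof}
The algebra $\widehat B$ contains $a$ and $b=w-a\ell$. By Lemma \ref{domain}, $\Frac\widehat B=(\Frac A)^W$ for a subgroup $W\le\Sigma_n$ of order $q$. Since $A$ has a $\widehat B$-basis containing $1$, we have $\widehat B=A\cap\Frac\widehat B=A^W$. Hence $B=H^W$.

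Now $S/(S^W)_+S=H/B_+H$ has dimension $q$. So $S$ is generated by $q$ elements over $S^W$, and its rank over $S^W$ is $|W|=q$. It is therefore free, and $W$ is a Young subgroup.
\end{proof}

\subsection{The case $\ell\notin B$, $n\le4$}
\label{small}

\begin{proposition}
If $\ell\notin B$ and $n\le4$, then $n=4$ and $B$ is generated by some $x_s^2$.
\end{proposition}

\begin{proof}
Since $B^1=0$, every $g_i$ has degree at least $4$. By Lemma \ref{relations}, $n=4$ and $r=1$. So $B$ is generated by a nonzero real class $u\in H^2$ with $u^2=0$. Substitute
\[(x_1,x_2,x_3,x_4)=(t_1+t_2+t_3,\ t_1-t_2-t_3,\ -t_1+t_2-t_3,\ -t_1-t_2+t_3).\]
The relations of $H_4$ become $t_1^2+t_2^2+t_3^2$, $t_1t_2t_3$ and $t_1^2t_2^2+t_1^2t_3^2+t_2^2t_3^2$.

Let $(i,j,k)$ run through the cyclic permutations of $(1,2,3)$. In $H^4$ we have $t_j^2t_k^2=t_i^4$, $t_i^2t_jt_k=0$ and $t_jt_k^3=-t_j^3t_k$. Since $\dim H^4=5$, the only relation among the six spanning elements $t_i^4$, $t_j^3t_k$ is $\sum t_i^4=0$. Write $u=\sum\alpha_it_i^2+\sum\beta_it_jt_k$, with real coefficients and $\sum\alpha_i=0$. Then
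\[u^2=\sum(\alpha_i^2+2\alpha_j\alpha_k+\beta_i^2)\,t_i^4+2\sum\beta_i(\alpha_j-\alpha_k)\,t_j^3t_k,\]
so $u^2=0$ amounts to the equations
\[\beta_i(\alpha_j-\alpha_k)=0,\qquad\beta_i^2-\beta_j^2=3\alpha_k(\alpha_i-\alpha_j).\]

If the $\alpha_i$ are distinct, then all $\beta_i$ vanish, and hence so do all $\alpha_i$, which is absurd. If exactly two are equal, say $\alpha_2=\alpha_3\ne0$, then $\beta_2=0$ and $\beta_1^2=-9\alpha_3^2$, which is impossible over $\mathbb R$. So all $\alpha_i$ are zero and $\beta_1^2=\beta_2^2=\beta_3^2$. The four sign patterns, up to a common sign, give the multiples of $x_1^2,\ldots,x_4^2$.
\end{proof}

\subsection{The case $\ell\notin B$, $n\ge5$}

Now $V^1=V^{n-1}=0$, and by Lemma \ref{constraint} we can apply Proposition \ref{key}(b) to the elements of the other spaces $V^j$. We will also use the following observation. If a monomial $x^\alpha$ of degree $j\le n-2$ belongs to $B$, then it is invertible in $\mathcal C$. So $\delta(x^\alpha)/x^\alpha\in\mathcal C\cap H^1=B^1=0$. In other words,
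\begin{equation}\label{monomial}
x^\alpha\in B^j,\ \ j\le n-2\quad\Longrightarrow\quad j\ell=\sum_i\alpha_ix_i.
\end{equation}

\begin{lemma}\label{one variable}
The form $\ell$ is a multiple of some $x_s$.
\end{lemma}

\begin{proof}
By Lemma \ref{squarefree} there is a nonzero $u=\sum u_Kx_K\in V^j$ with $n/2\le j\le n-2$. Note that $j\ge3$. By Proposition \ref{key}(b), after subtracting a multiple of $e_j$ we may assume that $u_K=0$ for all mixed $K$. So $\ell$ has a class $C$ with $|C|\ge j$. Let $D=[n]\setminus C$, which is nonempty. We have to show that $|D|=1$. Suppose that $|D|\ge2$. We claim that $u$ is then a multiple of $x_C$ or of $x_D$.

Assume first that $|C|=|D|=j$ and that $D$ is a class. Then $u=cx_C+c'x_D$ and $\ell=\mu\sum_{i\in D}x_i=-\mu\sum_{i\in C}x_i$ for some scalars $c,c',\mu$. All $(j+1)$-sets are mixed, so $V^{j+1}=0$ by Proposition \ref{key}. Hence
\[0=\delta u=-c(1+j\mu)\sum_{i\in D}x_{C\cup\{i\}}-c'(1-j\mu)\sum_{i\in C}x_{D\cup\{i\}}.\]
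The sets occurring here are distinct, and since $j\ge3$ they do not exhaust the $(j+1)$-sets. Proposition \ref{key}(a) gives $c(1+j\mu)=c'(1-j\mu)=0$, so $cc'=0$.

In the remaining case every $j$-set that is not mixed lies in $C$, and so $u=\sum_{K\subseteq C}u_Kx_K$. If $|C|=j$, the claim holds. If $|C|>j$, then $n-j>|D|\ge2$, and
\[\overline u=\pm\sum_{K\subseteq C}\overline{u_K}\,x_{[n]\setminus K}\in V^{n-j}.\]
Each set $[n]\setminus K$ in this sum properly contains $D$, so it is mixed. Since $|D|\ge2$, there is also a mixed $(n-j)$-set that does not contain $D$, and its coefficient is zero. Proposition \ref{key}(b) now gives $u=0$, a contradiction. The claim is proved.

By (\ref{conj}) and Lemma \ref{squarefree}, both $x_C$ and $x_D$ belong to $B$. Their degrees are at most $n-2$, so (\ref{monomial}) gives $|C|\ell=\sum_{i\in C}x_i$ and $|D|\ell=\sum_{i\in D}x_i$. Adding these, we get $n\ell=e_1=0$, which contradicts $\ell\notin B$.
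\end{proof}

\begin{proposition}
If $\ell\notin B$ and $n\ge5$, then $B$ is generated by $x_s^d$, where $d\mid n$ and $1<d<n$.
\end{proposition}

\begin{proof}
By Lemma \ref{one variable}, the classes of $\ell$ are $\{s\}$ and its complement. Let $2\le j\le n-2$ and $u=\sum u_Kx_K\in V^j$. By Proposition \ref{key}(b), $u_K$ is constant on the sets containing $s$. The same proposition applied to $\overline u$ shows that $u_K$ is constant on the sets not containing $s$. So $u$ is a multiple of $x_s^j$, by (\ref{powers}).

Some $V^j$ is nonzero, so (\ref{monomial}) gives $\ell=x_s$. By (\ref{trinomial}) we then have
\[w=b+ax_s=x_s^n\quad\mbox{in }A.\]
The integers $j$ for which the function $x_s^j$ lies in $\mathcal C$ form a group $d\mathbb Z$, with $d\mid n$ and $1<d<n$. If $0<j<n$ and $d\nmid j$, then $V^j=0$, and so $B^j\subseteq N^j$ by Lemma \ref{squarefree}.

Suppose that $a\in(\widehat B_+)^2$. Then $a$ is a sum of products of two homogeneous elements of $\widehat B$ whose degrees are positive and add up to $n-1$. In each product one of the degrees is not divisible by $d$. Hence $a$ lies in the image of $M$ in $A$. Since $LM\subseteq M$, Lemma \ref{orthogonal} gives $\av(La)=0$, whereas $La=n$ on $\Omega$.

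So by Lemma \ref{lift}, $\widehat B=B'[a]$ with $B'$ finite over $\C[x_s^n]$. An element $u\in B'$ of degree $j$ satisfies a monic homogeneous equation over $\C[x_s]$, which factors as $\prod_i(u-c_ix_s^j)=0$ with $c_i\in\C$. Since $A$ is a domain, $u$ is a multiple of $x_s^j$. As $B'$ maps onto $B$, the algebra $B$ is spanned by the powers of $x_s$ that it contains, and these are the powers of $x_s^d$.
\end{proof}

The three cases together prove Theorem \ref{free}.

\section{Comparison between compact and homogeneous fiberings}
\label{comp}

We now return to topology, and identify cohomology algebras by means of (\ref{Borel}).

\begin{theorem}\label{flags}
Let $n=n_1+\cdots+n_m\ge3$, and let $F\to E\stackrel p\to Y$ be a compact fibering of $\mathbb FG(n_1,\ldots,n_m)$ with connected fiber, or more generally a fibration as in Lemma \ref{collapse}. Then $p^*$ is injective in rational cohomology, and one of the following holds:
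\begin{itemize}
\item[(a)] its image is that of a homogeneous fibering;
\item[(b)] some $n_i$ equals $1$, and the image is generated by $x^d$, where $x$ is the pullback of the generator under the corresponding projection to $\mathbb FP^{n-1}$, $d\mid n$ and $1<d<n$.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to work with complex coefficients. By Lemma \ref{collapse}, $H^{W_0}$ is free over the real subalgebra $B=p^*H^*(Y)$. Hence so is $H$, and Theorem \ref{free} applies.

Suppose that $B=H^W$. Choose a linear form whose classes are the orbits of $W$. It lies in $B\subseteq H^{W_0}$ and its stabilizer is $W$, so $W\supseteq W_0$.

Suppose that $B$ is generated by $x_s^d$. Since $d\le n-2$, the monomials $x_{n-1}^d$ and $x_n^d$ are distinct members of $\mathcal B_n$. By symmetry, $x_s^d\ne x_t^d$ for $t\ne s$. So $W_0$ fixes $s$, and we are in case (b).
\end{proof}

\begin{remark}
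For $\mathbb F=\C$ and $n$ even, case (b) with $d=2$ is realized by composing the projection to $\C P^{n-1}$ with the twistor fibration. We do not decide which other instances of (b) are realized by fibrations. For the Grassmannians below, this case does not arise.
\end{remark}

To deal with disconnected fibers we use a theorem of Hoffman \cite[Theorem 1.1]{Hoffman}. It implies that for $n\ne2k$ every graded automorphism of $H^*(G_{n,k}(\C);\Q)$ is multiplication by $\lambda^j$ on $H^{2j}$, for some $\lambda\in\Q$.

\begin{theorem}\label{prime}
Let $2\le k\le n-2$.
\begin{itemize}
\item[(a)] Both $G_{n,k}(\C)$ and $G_{n,k}(\mathbb H)$ are connectedwise prime.
\item[(b)] $G_{n,k}(\C)$ is prime if and only if $n\ne2k$ and $k(n-k)$ is even.
\item[(c)] $G_{n,k}(\mathbb H)$ is prime if and only if $n\ne2k$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $F\to E\to Y$ be a compact fibering of $G_{n,k}(\mathbb F)=\mathbb FG(k,n-k)$ with $F$ connected. The only homogeneous fiberings are the identity and the constant map. So by Theorem \ref{flags} and Lemma \ref{collapse}, one of the simply connected spaces $F$ and $Y$ is rationally acyclic.

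For a field $\Bbbk$, let $t_\Bbbk(X)$ be the top degree in which $H^*(X;\Bbbk)$ is nonzero. The corner of the Serre spectral sequence gives
\[t_\Bbbk(F)+t_\Bbbk(Y)=\dim_{\mathbb R}G_{n,k}(\mathbb F)\]
for every $\Bbbk$. Since $t_\Bbbk\ge t_\Q$ for finite complexes, both summands are independent of $\Bbbk$. The rationally acyclic space is therefore acyclic over every field, and so it is contractible. This proves (a).

\medskip

If $n=2k$, then $V\mapsto V^\perp$ is a free involution of $G_{n,k}(\mathbb F)$. If $k(n-k)$ is odd, then $n$ is even and $k$ is odd, and a quaternionic structure on $\C^n$ induces a free involution of $G_{n,k}(\C)$. The quotient maps are nontrivial compact fiberings, so the conditions in (b) and (c) are necessary.

Assume now that the relevant condition holds, and consider a compact fibering with disconnected fiber. We may take $Y$ to be a finite complex. The group $\pi_1(Y)$ is in bijection with $\pi_0(F)$, so it is finite and nontrivial. A nontrivial deck transformation $\tau$ of the universal cover $\widetilde Y$ has Lefschetz number zero. In particular, $\widetilde Y$ is not contractible. The lift $E\to\widetilde Y$ is a compact fibering with connected fiber, so by (a) it is a homotopy equivalence.

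The rational cohomology algebras of $G_{n,k}(\C)$ and $G_{n,k}(\mathbb H)$ differ only by doubling the degrees, so Hoffman's theorem applies to $\tau^*$ in both cases. As $\tau$ has finite order, $\lambda=\pm1$. For $\lambda=1$ the Lefschetz number is $\binom nk\ne0$, so $\lambda=-1$.

If $\mathbb F=\C$, the Lefschetz number is then the value of the Gaussian binomial coefficient at $-1$. Since $k(n-k)$ is even, this value is $\binom{\lfloor n/2\rfloor}{\lfloor k/2\rfloor}\ne0$, a contradiction.

If $\mathbb F=\mathbb H$, then $\tau^*$ is $-1$ on $H^4(\widetilde Y;\mathbb Z_3)$ and $1$ on $H^8(\widetilde Y;\mathbb Z_3)$, because the integral cohomology is torsion-free. So the Steenrod power $\mathcal P^1$ vanishes on $H^4$. However, the symplectic Pontryagin classes $q_1,q_2$ of the canonical bundle satisfy $\mathcal P^1q_1=\pm2(q_1^2-2q_2)$, and $q_1^2,q_2$ form a basis of $H^8$. This contradiction finishes the proof.
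\end{proof}

Finally, we turn to foliations. The reduction used here is the one applied to spheres by Lytchak and Wilking \cite{LytchakWilking}.

\begin{corollary}\label{foliation}
Let $X$ be a closed Riemannian manifold homotopy equivalent to $G_{n,k}(\mathbb F)$, where $2\le k\le n-2$. Then $X$ has no Riemannian foliation whose leaves have dimension strictly between $0$ and $\dim X$.
\end{corollary}

\begin{proof}
By a theorem of Ghys \cite{Ghys}, a Riemannian foliation of a closed simply connected manifold can be approximated by generalized Seifert fibrations. We may thus assume that all leaves are compact. Let $c$ be the codimension and $\widehat X$ the principal $O(c)$-bundle of transverse frames. The leaves of the lifted foliation are the fibers of an $O(c)$-equivariant bundle $\widehat X\to Z$ of closed manifolds, and $O(c)$ acts on $Z$ with finite stabilizers \cite{Molino}.

The Borel construction gives a fibration $F\to E\to Y$, where $E\simeq X$ and $F$ is a closed connected manifold of the same dimension as the leaves. Also, $H^*(Y)=H^*(Z/O(c))$ is finite-dimensional. By Lemma \ref{collapse} and Theorem \ref{flags}, $F$ is simply connected and has the Betti numbers of a point or of $X$. So its dimension is $0$ or $\dim X$.
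\end{proof}

The results for $2\le k\le n-2$ are summarized in Table \ref{table}.

\begin{table}[h!]
\footnotesize
\centering
\begin{tabular}{||l l c c||}
\hline
manifold & condition & connectedwise prime & prime\\
\hline\hline
$G_{n,k}(\C)$ & $n\ne2k$, $k(n-k)$ even & yes & yes\\
\hline
$G_{n,k}(\C)$ & $n=2k$ or $k(n-k)$ odd & yes & no\\
\hline
$G_{n,k}(\mathbb H)$ & $n\ne2k$ & yes & yes\\
\hline
$G_{n,k}(\mathbb H)$ & $n=2k$ & yes & no\\
\hline
\end{tabular}
\caption{}
\label{table}
\end{table}

\end{document}
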